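\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\op}{\operatorname}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A short proof of the smooth-combinatorial correspondence for 4d convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaidez and Hutchings matched the combinatorial Reeb orbits of a four-dimensional convex polytope without Lagrangian $2$-faces with the Reeb orbits of its smoothings, keeping track of actions and indices. We give a short proof of both directions of their result, with explicit constants. The linearized flow rotates at a rate given by the trace of an orthogonal projection over a Lagrangian plane. This bounds the variation of the normal vector along an orbit, and Helly's selection theorem then produces the limiting polygon. No description of the trajectories near edges or vertices is needed.
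\end{abstract}

\section{Introduction and main results}

This paper gives a simpler proof of the theorem of Chaidez and Hutchings \cite{ch} that reduces Reeb dynamics on a rounded polytope in $\R^4$ to piecewise linear geometry.

\subsection{Review of Reeb orbits}

Identify $\R^4$ with $\C^2$, and write $\bi$ for multiplication by $\sqrt{-1}$. The symplectic form is $\omega(u,v)=\langle\bi u,v\rangle$, and the Liouville form at the point $z$ is $\lambda_0=\frac12\omega(z,\cdot)$. Suppose that $Y$ is a $C^1$ hypersurface bounding a convex body with $0$ in its interior, and that $\nu$ is its outward unit normal. The Reeb vector field of $\lambda_0|_Y$ is $2\bi\nu/\langle z,\nu\rangle$. We parametrize its trajectories by arc length, so that they solve
\begin{equation}
\label{eqn:flow}
\dot z=\bi\nu.
\end{equation}
A {\bf Reeb orbit} $\gamma$ is a periodic solution $z:\R/L\Z\to Y$, possibly multiply covered, up to a shift of time. Its {\bf action} is
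\begin{equation}
\label{eqn:action}
\mc{A}(\gamma)=\int_\gamma\lambda_0=\frac12\int_0^L\langle z,\nu\rangle\,dt.
\end{equation}

The least action is the Ekeland-Hofer-Zehnder capacity of the body; see \cite{ao}. The correspondence below was developed in order to compute this and related quantities, and so to test Viterbo's conjecture. That conjecture has since been disproved by Haim-Kislev and Ostrover \cite{hko}.

\subsection{Combinatorial Reeb orbits}

The definitions in this subsection and the next are those of \cite{ch}, in slightly different notation.

Let $X\subset\R^4$ be a convex polytope with $0\in\op{int}(X)$. We take faces to be relatively open, so that they partition $\partial X$. For a face $F$, write $TF$ for its tangent space and $N_F\subset TF^\perp$ for its closed cone of outward normals. Write $n_E$ for the outward unit normal of a $3$-face $E$. We call $X$ a {\bf symplectic polytope} if $\omega|_{TF}\neq0$ for every $2$-face $F$, and we assume this throughout.

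\begin{definition}
A {\bf combinatorial Reeb orbit} $\gamma$ is a finite cyclic sequence of oriented segments, joined end to end, each of which has its interior in some face $F$, its endpoints in $\partial F$, and its direction in $\bi N_F$. Its action is $\mc{A}_{\op{comb}}(\gamma)=\int_\gamma\lambda_0$. The orbit has {\bf Type 1} if it misses the $1$-skeleton of $X$, {\bf Type 2} if it meets the $1$-skeleton but only at endpoints of segments, and {\bf Type 3} if it contains an edge.
\end{definition}

By Lemma~\ref{lem:linear}(a) below, no segment lies in a $2$-face. A Type 1 orbit therefore has an {\bf itinerary} $F_1,E_1,\ldots,F_k,E_k$: its $j^{th}$ segment crosses a $3$-face $E_j$, from a point $x_j$ of a $2$-face $F_j$ to a point $x_{j+1}$ of $F_{j+1}$. Indices are read mod $k$. Put $n_j=n_{E_j}$, and let $\phi_j$ be the projection along $\bi n_j$ from the affine plane of $F_j$ to that of $F_{j+1}$. We denote its linear part by $T\phi_j$.

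\subsection{Smoothings and rotation numbers}
\label{sec:rot}

For $\epsilon>0$, the {\bf $\epsilon$-smoothing} of $X$ is the convex body bounded by
\[
Y_\epsilon=\{z\in\R^4\mid\op{dist}(z,X)=\epsilon\}.
\]
This hypersurface is $C^1$ and piecewise smooth.

Let $\{M_t\}_{t\in[0,L]}$ be a path of positively homogeneous homeomorphisms of $\C$ starting at the identity. It acts on the circle $\R/\Z$ of rays, and so selects a lift $f:\R\to\R$ of the action of $M_L$. The {\bf rotation number} of the path is $\lim_{q\to\infty}(f^q(s)-s)/q$. This limit is independent of $s$, and lies between the minimum and the maximum of $f(s)-s$. In particular, every element of the universal cover $\widetilde{\op{Sp}}(2)$ has a rotation number.

For $u,v\in\C^2$, set
\[
\tau_v(u)=\det(v,u)=v_1u_2-v_2u_1\in\C.
\]
When $|v|=1$, this induces a symplectic isomorphism $v^\perp/\R\bi v\to\C$. Thus $\tau_\nu$ trivializes $TY_\epsilon/\R\bi\nu$, which is canonically isomorphic to the contact structure\footnote{This is the quaternionic trivialization of \cite[\S4.1]{ch}. Indeed, with ${\mathbf j}(v_1,v_2)=(-\bar v_2,\bar v_1)$ and ${\mathbf k}=\bi{\mathbf j}$, one has $\tau_v(u)=\langle u,{\mathbf j}v\rangle+\sqrt{-1}\langle u,{\mathbf k}v\rangle$.}.

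Along a trajectory $z(t)$ in $Y_\epsilon$, the flow maps a small transversal at $z(0)$ to a transversal at $z(t)$. This map need not be differentiable, but it has a positively homogeneous first order approximation; see Lemma~\ref{lem:variation}. Using $\tau_\nu$, we regard the approximation as a homeomorphism $M_t:\C\to\C$.

\begin{definition}
For a Reeb orbit $\gamma$ of length $L$ on $Y_\epsilon$, let $\rho(\gamma)$ be the rotation number of $\{M_t\}_{t\in[0,L]}$. The orbit is {\bf linearizable} if it crosses the non-smooth locus of $Y_\epsilon$ transversely, in which case $M_t\in\op{Sp}(2)$. It is {\bf nondegenerate} if in addition $1$ is not an eigenvalue of $M_L$. Its {\bf Conley-Zehnder index} is then $\op{CZ}(\gamma)=\lfloor\rho(\gamma)\rfloor+\lceil\rho(\gamma)\rceil$.
\end{definition}

\begin{definition}
For a Type 1 orbit $\gamma$, let
\begin{equation}
\label{eqn:psi}
\psi_j=\tau_{n_{j+1}}\circ T\phi_j\circ(\tau_{n_j}|_{TF_j})^{-1}\in\op{Sp}(2),
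\end{equation}
and let $\widetilde\psi_j\in\widetilde{\op{Sp}}(2)$ be its lift with rotation number in $(-1/2,1/2]$. Then $\rho_{\op{comb}}(\gamma)$ is the rotation number of $\widetilde\psi_k\cdots\widetilde\psi_1$. The orbit is {\bf nondegenerate} if $1$ is not an eigenvalue of $\psi_k\cdots\psi_1$, or equivalently of $T\phi_k\cdots T\phi_1$. In that case $\op{CZ}_{\op{comb}}(\gamma)=\lfloor\rho_{\op{comb}}(\gamma)\rfloor+\lceil\rho_{\op{comb}}(\gamma)\rceil$.
\end{definition}

\subsection{The correspondence}

The following two statements are \cite[Thms.\ 1.11 and 1.12]{ch}. Convergence in $C^0$ means uniform convergence of constant speed parametrizations by $\R/\Z$, with suitable starting points\footnote{One may equally use rescaled Reeb time. In both proofs the normals converge almost everywhere, so the Reeb time $\frac12\int\langle z,\nu\rangle\,dt$ converges uniformly, and its integrand is bounded away from zero.}.

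\begin{theorem}
\label{thm:cts}
(proved in \S\ref{sec:cts})
Each nondegenerate Type 1 orbit $\gamma$ of a symplectic polytope $X\subset\R^4$ determines, for every small $\epsilon>0$, a Reeb orbit $\gamma_\epsilon$ on $Y_\epsilon$ with these properties:
\begin{itemize}
\item[\emph{(i)}] $\gamma_\epsilon\to\gamma$ in $C^0$ as $\epsilon\to0$.
\item[\emph{(ii)}] $\mc{A}(\gamma_\epsilon)=\mc{A}_{\op{comb}}(\gamma)+O(\epsilon)$.
\item[\emph{(iii)}] The orbit $\gamma_\epsilon$ is linearizable and nondegenerate, with rotation number $\rho_{\op{comb}}(\gamma)$ and index $\op{CZ}_{\op{comb}}(\gamma)$.
\end{itemize}
\end{theorem}

For a $2$-face $F$, put $\kappa_F=|\omega(a,b)|$, where $a,b$ is an orthonormal basis of $TF^\perp$. Let $\kappa$ be the least of these numbers; it is positive by Lemma~\ref{lem:linear}(a). For any face $F$ of dimension at most $2$, define
\begin{equation}
\label{eqn:cF}
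c_F=\frac{\kappa}{2\pi}\min\angle(n_E,n_{E'})>0,
\end{equation}
where $E,E'$ range over distinct $3$-faces whose closures contain $F$.

\begin{theorem}
\label{thm:stc}
(proved in \S\ref{sec:stc})
For a symplectic polytope $X\subset\R^4$, consider Reeb orbits $\gamma_m$ on $Y_{\epsilon_m}$, where $\epsilon_m\to0$ and $\rho(\gamma_m)<R$ for a fixed $R$. There are a subsequence and a combinatorial Reeb orbit $\gamma$ with these properties:
\begin{itemize}
\item[\emph{(i)}] $\gamma_m\to\gamma$ in $C^0$.
\item[\emph{(ii)}] $\mc{A}(\gamma_m)\to\mc{A}_{\op{comb}}(\gamma)$.
\item[\emph{(iii)}] The orbit $\gamma$ has Type 1 or Type 2.
\item[\emph{(iv)}] In the Type 1 case, $\gamma_m$ is eventually linearizable, with rotation number $\rho_{\op{comb}}(\gamma)$. When moreover $\gamma$ is nondegenerate, $\gamma_m$ is eventually nondegenerate, with index $\op{CZ}_{\op{comb}}(\gamma)$.
\item[\emph{(v)}] The faces $F_1,\ldots,F_k$ in which the successive segments of $\gamma$ begin satisfy $c_{F_1}+\cdots+c_{F_k}\le R$.
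\end{itemize}
\end{theorem}

\subsection{Comparison with earlier work}

The only earlier proof that we know is the original one. We keep its guiding idea, that the rotation number limits both the turning of an orbit and the time it spends in the curved part of $Y_\epsilon$. We also keep its fixed point argument for Theorem~\ref{thm:cts}. There are four simplifications.

\begin{itemize}
\item In \cite[\S5.3--5.4]{ch}, the non-smooth locus is stratified, the contacts of a trajectory with each stratum are classified, and $M_t$ is assembled piece by piece. We extend \eqref{eqn:flow} to a Lipschitz equation on $\R^4$ and work at almost every time, so these contacts never have to be examined.
\item The rotation bound in \cite[\S5.5]{ch} is a compactness argument on normal cones, which uses the division of edges into good and bad ones from \cite[\S3]{ch}. We write the rotation rate as a trace over a Lagrangian plane, and bound it from below by choosing one vector in that plane. Nothing about the combinatorial flow at edges or vertices is used.
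\item In \cite[\S6.2]{ch}, each orbit is cut into flat and curved arcs, and every curved arc is shown to turn by a definite amount, even if it returns to the $3$-face that it left. We pass to the limit first. The limiting normal has bounded variation and essentially finite range, so it is a step function.
\item In \cite[\S2.3 and \S5.2]{ch}, the lift at a $2$-face is found by computing a transition matrix and then deforming a pair of hyperplanes. We read it off from the linearity of $\tau_v$ in $v$.
\end{itemize}

Several of our tools are known. The trace formula \eqref{eqn:trace} is a form of the curvature identity of Hryniewicz and Salom\~ao, presented in \cite[Prop.\ 4.7]{ch}. We derive it from the determinant phase of a Lagrangian plane, which goes back to Arnold \cite{arnold}; Hainz and Hamenst\"adt \cite{hh} make a related determinant calculation on smooth convex hypersurfaces. Directional derivatives of Lipschitz flows were studied in general by Pang and Stewart \cite{ps}, and we prove the case that we need. Apart from that, we use only textbook facts from convexity and real analysis.

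Limits of Reeb orbits on nonsmooth hypersurfaces also appear in \cite{ao,matijevic}, as generalized characteristics which need not be polygons. Haim-Kislev \cite{hk} showed by a variational method that every convex polytope has a polygonal characteristic of least action. We do not use these results.

\subsection*{The rest of the paper}

The main estimate is proved in \S\ref{sec:dynamics}. In \S\ref{sec:type1} we follow a trajectory across a $2$-face and compare the two rotation numbers. Both theorems are deduced in \S\ref{sec:proofs}. The appendix justifies the linearization of the flow.

\section{Reeb dynamics on the smoothing}
\label{sec:dynamics}

The aim of this section is Proposition~\ref{prop:main}, which controls the normal vector along a Reeb orbit in terms of the rotation number. For any face $F$, let $P_F$ be the orthogonal projection of $\R^4$ onto $TF^\perp$.

\subsection{Linear algebra of the faces}

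\begin{lemma}
\label{lem:linear}
Let $F$ be a $2$-face and let $v\in TF^\perp$ be nonzero.
\begin{itemize}
\item[\emph{(a)}] We have $0<\kappa_F\le1$, and $P_F\bi$ acts on $TF^\perp$ as $\kappa_F$ times a quarter turn. In particular $\bi v\notin TF$.
\item[\emph{(b)}] The map $\tau_v:TF\to\C$ is an isomorphism.
\item[\emph{(c)}] If $E$ is a $3$-face, then any segment in $\overline E$ parallel to $\bi n_E$ has its interior in $E$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In an orthonormal basis $a,b$ of $TF^\perp$, the matrix of $P_F\bi$ is skew, with off-diagonal entries $\pm\omega(a,b)$. If these vanished, then $\bi a,\bi b$ would be a basis of $TF$ with $\omega(\bi a,\bi b)=0$, contrary to our hypothesis on $X$.

(b) The kernel of $\tau_v$ on $\C^2$ is $\C v$. Since $TF\perp v$, we have $TF\cap\C v=TF\cap\R\bi v$, which is zero by (a).

(c) A segment in $\overline E$ with an interior point on $\partial E$ is parallel to a $2$-face of $\overline E$. Part (a) with $v=n_E$ excludes this.
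\end{proof}

\subsection{A piecewise affine vector field}

Let $p:\R^4\to X$ be the nearest point projection. Extend the unit normal of $Y_\epsilon$ to all of $\R^4$ by
\[
\nu(z)=\epsilon^{-1}(z-p(z)).
\]
This is the gradient of $H=\op{dist}(\cdot,X)^2/(2\epsilon)$. The complement of $X$ is covered by the closed convex cells $C_G=\overline G+N_G$, one for each face $G$. For $y\in\overline G$ and $v\in N_G$ we have $p(y+v)=y$. Hence, fixing any $y_G\in G$,
\begin{equation}
\label{eqn:cell}
\nu(z)=\epsilon^{-1}P_G(z-y_G)\in N_G\qquad\text{for }z\in C_G.
\end{equation}
Thus $\nu$ is continuous and piecewise affine, with Lipschitz constant $\epsilon^{-1}$. Equation \eqref{eqn:flow} now defines a flow on $\R^4$ which preserves $H$.

Given $z\in Y_\epsilon$ and $u\in\R^4$, one of the finitely many cells contains $z+hu$ for all small $h\ge0$. So the one-sided derivative $\nu'(z;u)$ of $\nu$ in the direction $u$ exists, and
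\begin{equation}
\label{eqn:dir}
\nu'(z;u)=\epsilon^{-1}P_Gu\qquad\text{for some face $G$ with $z\in C_G$.}
\end{equation}
The usual variational equation holds with this derivative. Along a trajectory we abbreviate $\nu(z(t))$ to $\nu(t)$.

\begin{lemma}
\label{lem:variation}
(proved in Appendix~\ref{app})
Let $z(t)$ be a trajectory on $Y_\epsilon$. For each initial value $u(0)\perp\nu(0)$, the equation
\begin{equation}
\label{eqn:variation}
\dot u=\bi\nu'(z(t);u)\qquad\text{for almost every $t$}
\end{equation}
has a unique locally Lipschitz solution, and $u(t)\perp\nu(t)$ for all $t$. The homeomorphisms $M_t$ of \S\ref{sec:rot} exist, and are given by
\[
M_t\big(\tau_{\nu(0)}u(0)\big)=\tau_{\nu(t)}u(t).
\]
\end{lemma}

\subsection{The rotation estimate}

Let $\mc{N}$ be the finite set of normals $n_E$ of the $3$-faces.

\begin{proposition}
\label{prop:main}
Every Reeb orbit $\gamma$ on $Y_\epsilon$, of length $L$, satisfies
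\[
\int_0^L|\dot\nu|\,dt\le\frac{2\pi}{\kappa}\rho(\gamma),
\qquad
\op{meas}\{t\in[0,L]\mid\nu(t)\notin\mc{N}\}\le\frac{2\pi\epsilon}{\kappa^2}\rho(\gamma).
\]
\end{proposition}

\begin{proof}
Take $u$ as in Lemma~\ref{lem:variation} with $\tau_{\nu(0)}u(0)\neq0$. Then $\det(\dot z,u)=\sqrt{-1}\,\tau_\nu u$ is locally Lipschitz and never zero. Let $\theta(t)$ be a continuous choice of its argument. Since \eqref{eqn:variation} is periodic, $M_{t+L}=M_tM_L$, and so
\[
2\pi\rho(\gamma)=\lim_{q\to\infty}\frac1q\int_0^{qL}\dot\theta\,dt.
\]
It therefore suffices to prove, for almost every $t$, that
\begin{equation}
\label{eqn:pointwise}
\dot\theta\ge\kappa|\dot\nu|,\qquad\text{and}\qquad\epsilon\dot\theta\ge\kappa^2\ \text{ if }\nu(t)\notin\mc{N}.
\end{equation}

{\em Step 1.\/} We show that $\dot z$ and $u$ are moved by the same matrix. Discard the null set of times at which $\dot\nu$ does not exist or \eqref{eqn:variation} fails. For each face $G$, discard also the countably many isolated points of $\{t\mid z(t)\in C_G\}$. At a remaining time $t$, let $G$ be the face given by \eqref{eqn:dir} for $z(t)$ and $u(t)$, and put $P=P_G$. Differentiating \eqref{eqn:cell} along a sequence of times at which $z\in C_G$ gives $\epsilon\dot\nu=P\dot z$. Hence at time $t$,
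\[
\epsilon\ddot z=\bi P\dot z,\qquad\epsilon\dot u=\bi Pu.
\]

{\em Step 2.\/} We compute $\dot\theta$. By Step 1,
\[
\epsilon\dot\theta=\op{Re}\frac{\det(P\dot z,u)+\det(\dot z,Pu)}{\det(\dot z,u)}.
\]
The real plane $\Lambda$ spanned by $\dot z$ and $u$ is Lagrangian, because $\omega(\dot z,u)=-\langle\nu,u\rangle=0$. The numerator and denominator above are both real bilinear and alternating in $(\dot z,u)$. We may therefore replace this pair by any orthonormal basis $e_1,e_2$ of $\Lambda$. Such a basis is a unitary basis of $\C^2$, and expanding $Pe_1$ and $Pe_2$ in it gives
\begin{equation}
\label{eqn:trace}
\epsilon\dot\theta=\langle Pe_1,e_1\rangle+\langle Pe_2,e_2\rangle=|Pe_1|^2+|Pe_2|^2.
\end{equation}

{\em Step 3.\/} We choose $e_1$. If $\dim G\le1$, then $\Lambda$ contains a unit vector $e_1\perp TG$, and so $\epsilon\dot\theta\ge1\ge\epsilon|\dot\nu|$. If $\dim G=2$, take $e_1=\bi\nu$. Since $\nu\perp TG$, Lemma~\ref{lem:linear}(a) gives $\epsilon|\dot\nu|=|Pe_1|=\kappa_G$, and so $\epsilon\dot\theta\ge\kappa_G^2$. If $\dim G=3$, then $\nu=n_G\in\mc{N}$ and $\dot\nu=0$, while $\dot\theta\ge0$. In every case \eqref{eqn:pointwise} holds.
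\end{proof}

\section{Reeb orbits near a Type 1 orbit}
\label{sec:type1}

In this section we solve \eqref{eqn:flow} away from the $1$-skeleton. We say that a point $z\in Y_\epsilon$ lies {\bf over} $p(z)\in\partial X$.

Fix a $2$-face $F$. The normals $n^\pm$ of the two adjacent $3$-faces $E^\pm$ form a basis of $TF^\perp$. By Lemma~\ref{lem:linear}(a), we can label them so that
\begin{equation}
\label{eqn:signs}
\langle\bi n^-,n^+\rangle>0>\langle\bi n^+,n^-\rangle.
\end{equation}
This says that along $F$, the vector $\bi n^-$ points out of $E^-$ and the vector $\bi n^+$ points into $E^+$.

The set $U_F=E^-\cup F\cup E^+$ is open in $\partial X$. Over it lie two flat pieces $E^\pm+\epsilon n^\pm$, joined by a {\bf strip}. The strip consists of the points $y+\epsilon\nu$ with $y\in F$ and with $\nu$ on the shorter great circle arc from $n^-$ to $n^+$.

\begin{lemma}
\label{lem:cross}
Suppose that a trajectory stays over $U_F$, starting over $E^-$ and ending over $E^+$.
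\begin{itemize}
\item[\emph{(a)}] It crosses the strip exactly once, and is transverse to the ends $F+\epsilon n^\pm$. The crossing has length at most $\pi\epsilon/\kappa$, and translates $y$ by $\epsilon b_F$, where $b_F\in TF$ depends only on $F$.
\item[\emph{(b)}] Its path $\{M_t\}$ lies in $\op{Sp}(2)$, ends at $\tau_{n^+}\circ(\tau_{n^-}|_{TF})^{-1}$, and has rotation number in $(-1/2,1/2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eqn:signs}, each end of the strip is crossed transversely, and only in the direction from $E^-$ towards $E^+$. On the strip, \eqref{eqn:flow} reads
\begin{equation}
\label{eqn:strip}
\epsilon\dot\nu=P_F\bi\nu,\qquad\dot y=(1-P_F)\bi\nu.
\end{equation}
By Lemma~\ref{lem:linear}(a), $\nu$ runs along the arc from $n^-$ to $n^+$ at speed $\kappa_F/\epsilon$, whatever the value of $y$. Integrating the second equation in the variable $t/\epsilon$ gives the translation.

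(b) Let $u\in TF$. At any point $z$ over $U_F$ we have $\nu(z+hu)=\nu(z)$ for small $h$, so the constant $u$ solves \eqref{eqn:variation}. By Lemmas~\ref{lem:variation} and \ref{lem:linear}(b),
\[
M_t=\tau_{\nu(t)}\circ(\tau_{n^-}|_{TF})^{-1}\in\op{Sp}(2).
\]
If some $M_t$ sent a ray to its opposite, there would be $c>0$ and a nonzero $u\in TF$ with
\[
0=\tau_{\nu(t)}u+c\,\tau_{n^-}u=\tau_{\nu(t)+cn^-}u.
\]
This contradicts Lemma~\ref{lem:linear}(b), as $\nu(t)+cn^-$ is a nonzero vector in $TF^\perp$. So the path turns every ray by less than half a turn.
\end{proof}

\begin{corollary}
\label{cor:index}
Suppose that Reeb orbits $\gamma_m$ on $Y_{\epsilon_m}$ converge in $C^0$ to a Type 1 orbit $\gamma$. For large $m$, the orbit $\gamma_m$ is linearizable and $\rho(\gamma_m)=\rho_{\op{comb}}(\gamma)$. If $\gamma$ is nondegenerate, then so are these $\gamma_m$, and $\op{CZ}(\gamma_m)=\op{CZ}_{\op{comb}}(\gamma)$.
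\end{corollary}

\begin{proof}
Cut $\gamma$ at the midpoints of its segments, and cut $\gamma_m$ at the same parameter values. The $j^{th}$ piece of $\gamma$ is a compact arc in the open set $U_{F_{j+1}}$, running from $E^-=E_j$ to $E^+=E_{j+1}$. Since $p\circ\gamma_m\to\gamma$ uniformly, Lemma~\ref{lem:cross} applies to every piece of $\gamma_m$ when $m$ is large. In particular $\gamma_m$ is linearizable.

The map $T\phi_j$ changes a vector by a real multiple of $\bi n_j$, which $\tau_{n_j}$ annihilates. So \eqref{eqn:psi} can be rewritten as $\psi_j=\tau_{n_{j+1}}\circ(\tau_{n_j}|_{TF_{j+1}})^{-1}$. By Lemma~\ref{lem:cross}(b), the $j^{th}$ piece of $\gamma_m$ contributes exactly $\widetilde\psi_j$. The path $\{M_t\}$ of the whole orbit therefore represents $\widetilde\psi_k\cdots\widetilde\psi_1$, which gives the remaining claims.
\end{proof}

\section{Proof of the correspondence}
\label{sec:proofs}

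It remains to construct the orbits in the two theorems.

\subsection{From the polytope to its smoothings}
\label{sec:cts}

\begin{proof}[Proof of Theorem~\ref{thm:cts}.]
Let $y\in F_j$ be close to $x_j$ and let $\epsilon$ be small. By Lemma~\ref{lem:linear}(c), the trajectory from $y+\epsilon n_j$ runs straight over $E_j$ to $\phi_j(y)+\epsilon n_j$. It then follows \eqref{eqn:strip} for a time $O(\epsilon)$, which is too short for it to reach the points over $\partial F_{j+1}$, and arrives at
\[
\big(\phi_j(y)+\epsilon b_{F_{j+1}}\big)+\epsilon n_{j+1}.
\]
Going once around the itinerary, we obtain a return map on $F_1$ of the form
\[
x_1+v\longmapsto x_1+Av+\epsilon b,\qquad A=T\phi_k\cdots T\phi_1.
\]
Here $b\in TF_1$ is independent of $\epsilon$, and the map is defined whenever $|v|$ and $\epsilon$ are smaller than some fixed constant. By nondegeneracy it has the unique fixed point $v=\epsilon(1-A)^{-1}b$, for small $\epsilon$. Let $\gamma_\epsilon$ be the corresponding Reeb orbit.

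This orbit consists of $k$ segments whose endpoints are within $O(\epsilon)$ of those of $\gamma$, joined by arcs of length $O(\epsilon)$. That proves (i) and (ii), and Corollary~\ref{cor:index} gives (iii).
\end{proof}

\subsection{From the smoothings to the polytope}
\label{sec:stc}

We use Helly's selection theorem: a uniformly bounded sequence of functions $[0,1]\to\R^d$ with uniformly bounded variation has a subsequence converging at every point, and the limit has bounded variation.

\begin{proof}[Proof of Theorem~\ref{thm:stc}.]
{\em Step 1.\/} We bound the length $L_m$ of $\gamma_m$ above and below. Choose $r,r'>0$ such that $\langle z,\nu\rangle\ge r$ and $|z|\le r'$ on every $Y_{\epsilon_m}$. Integrating by parts, as in Chakerian \cite{chakerian}, and applying Proposition~\ref{prop:main}, we get
\[
L_m=\int_0^{L_m}\langle\dot z,\bi\nu\rangle\,dt=-\int_0^{L_m}\langle z,\bi\dot\nu\rangle\,dt\le\frac{2\pi r'R}{\kappa}.
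\]
Since the orbit is closed, $\int_0^{L_m}\nu\,dt=0$. Hence
\[
rL_m\le\int_0^{L_m}\langle z,\nu\rangle\,dt=\int_0^{L_m}\langle z-z(0),\nu\rangle\,dt\le L_m^2,
\]
so that $L_m\ge r$.

{\em Step 2.\/} We pass to the limit. Let $z_m:\R/\Z\to Y_{\epsilon_m}$ parametrize $\gamma_m$ at constant speed, with normal $\nu_m$, so that $z_m'=L_m\bi\nu_m$. By Proposition~\ref{prop:main}, the variation of $\nu_m$ is at most $2\pi R/\kappa$. Take a subsequence along which $z_m(0)$ converges, $L_m\to L>0$, and $\nu_m$ converges pointwise to a function $\nu_\infty$ of bounded variation. By dominated convergence, $z_m$ converges uniformly to a Lipschitz loop $\gamma$ in $\partial X$ with $\gamma'=L\bi\nu_\infty$ almost everywhere, and the actions \eqref{eqn:action} converge to $\int_\gamma\lambda_0$.

{\em Step 3.\/} We show that $\gamma$ is a combinatorial Reeb orbit. By Proposition~\ref{prop:main} and Step 1, $\nu_m$ takes values in $\mc{N}$ outside a set of measure $O(\epsilon_m)$. Thus $\nu_\infty\in\mc{N}$ almost everywhere. Each passage from one element of the finite set $\mc{N}$ to another uses a definite amount of variation, so $\nu_\infty$ agrees almost everywhere with a step function. This function is not constant, since its integral is zero. We can therefore divide $\R/\Z$ into consecutive closed intervals $I_1,\ldots,I_k$ of positive length, with $\nu_\infty=n_{E_j}$ almost everywhere on $I_j$, where the $3$-faces $E_{j-1}$ and $E_j$ are distinct.

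Convexity gives $\langle x-z_m(s),\nu_m(s)\rangle\le0$ for all $x\in X$. In the limit, $\gamma(s)$ maximizes $\langle\cdot,\nu_\infty(s)\rangle$ on $X$. So $\gamma(I_j)$ is a segment in $\overline{E_j}$ with direction $\bi n_{E_j}$, and its interior is in $E_j$ by Lemma~\ref{lem:linear}(c). Its initial point lies in a face
\[
F_j\subset\overline{E_{j-1}}\cap\overline{E_j}=\partial E_{j-1}\cap\partial E_j.
\]
Hence $\gamma$ is a combinatorial Reeb orbit of Type 1 or 2. This proves (i)--(iii), and Corollary~\ref{cor:index} gives (iv).

{\em Step 4.\/} To prove (v), choose $s_j\in\op{int}(I_j)$ with $\nu_\infty(s_j)=n_{E_j}$. The closed curve $\nu_m$ in the unit sphere has length at most $2\pi R/\kappa$, so
\[
\frac{\kappa}{2\pi}\sum_{j=1}^k\angle\big(\nu_m(s_{j-1}),\nu_m(s_j)\big)\le R.
\]
Letting $m\to\infty$ and comparing with \eqref{eqn:cF}, we obtain $\sum_jc_{F_j}\le R$.
\end{proof}

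\appendix

\section{Linearizing a Lipschitz flow}
\label{app}

This appendix checks that the standard derivation of the variational equation works with one-sided derivatives; compare \cite{ps}.

\begin{proof}[Proof of Lemma~\ref{lem:variation}.]
Let $\Phi_t$ be the flow of $V=\bi\nu$ on $\R^4$, and put $z_0=z(0)$. For $u_0\in\R^4$ and $h>0$, set
\[
u_h(t)=h^{-1}\big(\Phi_t(z_0+hu_0)-z(t)\big).
\]
Then $|\dot u_h|\le\epsilon^{-1}|u_h|$, so the functions $u_h$ are uniformly bounded and uniformly Lipschitz on compact intervals. They satisfy
\[
u_h(t)=u_0+\int_0^t\frac{V(z(s)+hu_h(s))-V(z(s))}{h}\,ds.
\]
If $u_h\to u$ along a sequence $h\to0$, then the integrand converges boundedly to $\bi\nu'(z(s);u(s))$, because $V$ is Lipschitz. So $u$ solves \eqref{eqn:variation}. The map $\nu'(z;\cdot)$ is $\epsilon^{-1}$-Lipschitz, so by Gronwall's inequality this solution is unique and depends continuously on $u_0$. By the Arzel\`a-Ascoli theorem, $u_h(t)$ therefore converges as $h\to0$ to a limit $D_tu_0$.

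The map $D_t$ is positively homogeneous, and it is a homeomorphism since \eqref{eqn:variation} can also be solved backwards. As $\Phi_t$ is Lipschitz, the convergence is uniform over unit vectors $u_0$. That is,
\[
\Phi_t(z_0+u)=z(t)+D_tu+o(|u|).
\]
For $a\in\R$, evaluate the identities $H\circ\Phi_t=H$ and $\Phi_t\circ\Phi_{ha}=\Phi_{ha}\circ\Phi_t$ at $z_0+hu$. Their first order terms in $h$ are
\[
\langle\nu(t),D_tu\rangle=\langle\nu(0),u\rangle,\qquad
D_t\big(u+aV(z_0)\big)=D_tu+aV(z(t)).
\]
So $D_t$ induces a homeomorphism $\nu(0)^\perp/\R\bi\nu(0)\to\nu(t)^\perp/\R\bi\nu(t)$.

Finally, the map between transversals sends $z_0+u$ to
\[
\Phi_{t+s}(z_0+u)=z(t)+D_tu+sV(z(t))+o(|u|)
\]
for some $s=O(|u|)$. Modulo the flow direction, its first order part is the homeomorphism just found. Applying $\tau_\nu$ at both ends gives the formula for $M_t$.
\end{proof}

\end{document}
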